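\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Large solutions of 2D non-resistive compressible MHD]
{Global well-posedness of the 2D non-resistive compressible MHD system with arbitrarily large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
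\subjclass[2020]{35Q35, 35A01, 35B40, 76W05}
\keywords{Non-resistive MHD; compressible fluids; large data; strong magnetic field; large bulk viscosity}

\begin{abstract}
We prove that the viscous, non-resistive compressible magnetohydrodynamic system in $\mathbb R^2$ has a unique global classical solution for vacuum-free $H^3$ data of any size, provided that the bulk viscosity $\lambda$ is large in terms of the data and the background magnetic field has strength at least $\lambda^N$, where $N$ is an absolute constant. The density variation, the velocity and the magnetic perturbation may all be large. No symmetry, $L^1$ bound, negative Sobolev regularity or preparation of the data is assumed. The solution stays bounded in $H^3$ and converges to the equilibrium. In a strong field the effective viscous flux no longer yields a maximum principle for the density. We control the density through the slope of the material curves that cross the field lines. The large magnetosonic waves are handled by averaging, without dispersive estimates.
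\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
A viscous, compressible and perfectly conducting fluid in the plane is described by the magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\begin{cases}
\rho_t+\dv(\rho u)=0,\qquad (t,x)\in\mathbb R^+\times\mathbb R^2,\\
\rho(u_t+u\cdot\nabla u)-\mu\Delta u-\lambda\nabla\dv u+\nabla P(\rho)=B\cdot\nabla B-\frac12\nabla|B|^2,\\
B_t+u\cdot\nabla B+B\dv u=B\cdot\nabla u,\qquad \dv B=0.
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $u\in\mathbb R^2$ and the magnetic field $B\in\mathbb R^2$. The pressure law $P\in C^\infty(0,\infty)$ satisfies $P'>0$. We call $\mu>0$ the shear viscosity and $\lambda$ the bulk viscosity.

Neither $\rho$ nor $B$ diffuses, and the global theory of \eqref{mhd} rests on the stabilizing effect of a background field. Wu and Wu \cite{WuWu} obtained global solutions near a uniform field for perturbations that are small in both $L^2$-based and $L^1$-based Sobolev spaces. Zhu \cite{Zhu} asked how far the class of admissible data can be enlarged, and showed that smallness in $H^3(\mathbb R^2)$ is enough.

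The assumption that remains is smallness. Small solutions of the compressible Navier--Stokes equations are global without any magnetic field, so in these results the background field serves only to control the magnetic perturbation. One expects a strong field to control large motions as well. This leads to the question studied here: {\bf can a strong background field give global regularity for \eqref{mhd} when the data are arbitrarily large in $H^3(\mathbb R^2)$?} We show that it does when the bulk viscosity is large.

\subsection{Formulation and main result}
We first describe what is known. For incompressible fluids, stabilization by a strong field goes back to Bardos, Sulem and Sulem \cite{BSS} in the ideal case. In the viscous non-resistive case, small solutions were constructed by Lin, Xu and Zhang \cite{LXZ}, and by Ding, Pan and Zhu \cite{DPZ} in $H^2(\mathbb R^2)$. Classes of large solutions in a strong field were found by Zhang \cite{Zhang} and by Jiang and Jiang \cite{JJ1,JJ2}.

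For the compressible non-resistive system, the results \cite{WuWu,Zhu} have counterparts on tori \cite{WuZhu,WuZhai,LLWX,QSWX2} and in a slab \cite{TW}, all for small data. The theorem of \cite{QSWX1} on $\mathbb T^3$ allows a large density variation in a non-isentropic gas, but the velocity, pressure and magnetic perturbations are small. Results beyond the perturbative regime are available in one dimension \cite{JZ}, and when the field is normal to the plane of motion, so that it acts only as an extra pressure \cite{LS,LLY,LQS}. Blow-up in the presence of vacuum is proved in \cite{HXY}.

Large bulk viscosity was used by Danchin and Mucha \cite{DM1,DM2} to construct large solutions of the compressible Navier--Stokes equations. Their approach has been extended to MHD with magnetic diffusion; see \cite{WWZ,CDP}.

We write $B=\bar B e_2+b$, where $e_2=(0,1)$ and $\bar B>0$ is a constant, and prescribe $(\rho,u,b)|_{t=0}=(\rho_0,u_0,b_0)$.

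\begin{theorem}\label{thm}
There is an absolute constant $N$ with the following property. Given $\mu>0$, $P$ and any $M\ge2$, there is $\lambda_0=\lambda_0(M,\mu,P)$ such that, if
\[
\lambda\ge\lambda_0,\qquad \bar B\ge\lambda^N,
\]
then for all data satisfying
\begin{equation}\label{data}
\|(\rho_0-1,u_0,b_0)\|_{H^3(\mathbb R^2)}\le M,\qquad M^{-1}\le\rho_0\le M,\qquad\dv b_0=0,
\end{equation}
system \eqref{mhd} has a unique global solution with $(\rho-1,u,b)\in C([0,\infty);H^3)$. It satisfies
\begin{equation}\label{main1}
\sup_{t\ge0}\|(\rho-1,u,b)\|_{H^3}^2+\int_0^\infty\Big(\|\nabla u\|_{H^3}^2+\|\bar B^{-1}B\cdot\nabla(\rho,b)\|_{H^2}^2\Big)dt\le\lambda^N.
\end{equation}
With $C=C(M,\mu,P)$, the density obeys
\begin{equation}\label{main2}
\inf\rho_0-\lambda^{-\frac17}\le\rho\le\sup\rho_0+\lambda^{-\frac17},\qquad
\|\rho(t)-1\|_{L^\infty}\le Ce^{-\frac{t}{C\lambda}}+\lambda^{-\frac17}.
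\end{equation}
Moreover, $\|(\rho-1,u,b)(t)\|_{W^{1,\infty}}\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
To our knowledge, this is the first global regularity theorem for \eqref{mhd} with an in-plane field in which no component of the data is small. The function space is that of \cite{Zhu}, and the thresholds depend on the data only through $M$. The data are ill-prepared for both large parameters: initially $\dv u$ is of order one and the Lorentz force is of order $\bar B$.
\end{remark}

\begin{remark}
A lower bound on $\bar B$ in terms of $M$ is necessary for the conclusion. Indeed, a zero of $B$ is carried by the flow and forces $\|b(t)\|_{L^\infty}\ge\bar B$ for all $t$. We do not know whether the largeness of $\lambda$ can be removed. In particular, Theorem \ref{thm} does not contain the small-data theorem of \cite{Zhu}, where $\lambda=0$ and $\bar B=1$.
\end{remark}

\subsection{Structure in a strong field and construction of the energy functional}\label{sec-ideas}
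Set $\ep=1/\bar B$ and $\nu=\mu+\lambda$. The proof is based on four observations.

\smallskip
$\bullet$ \textbf{Flux coordinates.}
We have $B=\ep^{-1}(-\p_2\psi,\p_1\psi)$ for a function $\psi$ transported by $u$. As long as $\ep\|b\|_{L^\infty}\le\frac12$, the pair $(y,z)=(\psi,x_2)$ is a global system of coordinates. This is a partly Eulerian version of the field-adapted Lagrangian coordinates of \cite{LXZ}. Write $x_1=X(t,y,z)$ and define
\begin{gather*}
J=X_y=1+\ep\alpha,\qquad X_z=\ep\beta,\qquad a=(\alpha,\beta)=J(-b_2,b_1),\\
m=\rho J,\qquad p=P(m)-P(1),\qquad u=(w,v),\qquad D=\p_t+v\p_z.
\end{gather*}
The continuity equation becomes $Dm=-mv_z$. It does not contain $w$, so the terms $\p_1u_1|\p_1^3\rho|^2$, which are a main difficulty in \cite{Zhu}, do not arise.

\smallskip
$\bullet$ \textbf{Averaging of the fast waves.}
The sum of the magnetic and pressure forces across the field is $G/\ep$, where
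\begin{equation}\label{defG}
G=\dv\Phi,\qquad
\Phi=\Big(\frac\alpha J-\frac{\ep|a|^2}{2J^2}-\ep\big(P(m/J)-P(1)\big),\ \frac\beta J\Big),\qquad g=\frac Gm.
\end{equation}
The function $G$ plays the role of the quantity $\Omega$ in \cite{WuZhu,Zhu}. To leading order, $\ep Dw=g$ and $\ep DG=\Delta w$. These waves have large amplitude and travel through a strongly inhomogeneous medium. Integration by parts in time shows that their linear coupling to $v$ is negligible. It also gives an $H^1$ estimate whose constant involves no derivative of $m$.

\smallskip
$\bullet$ \textbf{The slope of material curves.}
The sum of the viscous and pressure forces along the field is essentially
\begin{equation}\label{defR}
R=Lv-p_z,\qquad L=\mu\p_y^2+\nu\p_z^2,\qquad r=\frac Rm.
\end{equation}
Hence
\[
\nu D\log m=-\nu\p_z^2L^{-1}p-\nu\p_zL^{-1}R.
\]
For the Navier--Stokes equations the first term on the right is simply $-p$, and the density bounds of \cite{Hoff,DM2} depend on this. Here it is a singular integral of $p$, which is not bounded on $L^\infty$. Increasing $\nu$ only conjugates this operator by a dilation in $y$. After that dilation, however, the initial density varies slowly across the field. We propagate this property along a vector field that commutes with $D$, in the spirit of Chemin's striated regularity \cite{Chemin}. The identity \eqref{divcurl} below then shows that the singular integral is a local damping term plus a small remainder. The large gradient of the density does not enter the remainder at all.

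\smallskip
$\bullet$ \textbf{A sublinear estimate at the highest order.}
We differentiate the system with an operator that commutes with its singular part, as in the low Mach number limit with variable entropy \cite{MS}. We remove the pressure by an effective velocity of the kind used by Haspot \cite{Haspot}. Once the lower-order bounds are known, the resulting estimate is sublinear in the total energy.

\smallskip
With all norms taken in $(y,z)$, we define
\begin{equation}\label{energy}
\begin{split}
\cD(t)&=\|\nabla u\|_{H^3}+\|(m_z,G,\nabla\beta)\|_{H^2},\\
\cE(T)&=1+\sup_{0\le t\le T}\|(m-1,u,a)\|_{H^3}+\|\cD\|_{L^2(0,T)}.
\end{split}
\end{equation}
The aim is to prove $\cE\le\nu^C\cE^{7/8}$ with an absolute constant $C$.

\section{Preliminaries}

\subsection{Notations}
Unless marked by $x$, derivatives and norms refer to $(y,z)$. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(\mathbb R^2)$, and $L^jH^k$ for $L^j(0,T;H^k)$. We set $\nabla_\nu=(\sqrt\mu\,\p_y,\sqrt\nu\,\p_z)$ and $\cL=\mu\Delta+\lambda\nabla\dv$.

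Until Section \ref{sec-proof} we consider a solution with $(\rho-1,u,b)\in C([0,T];H^k)$ for all $k$, whose data satisfy \eqref{data}. We write $\cE=\cE(T)$ and assume \emph{a priori} that, on $[0,T]$,
\begin{gather}
\ep\|b\|_{L^\infty}\le\tfrac12,\qquad (2M)^{-1}\le m\le2M,\qquad \cE\le\nu^{N_0},\label{A1}\\
\int_0^{\min(1,T)}\|R\|^2dt\le\nu^{\frac{11}{10}},\qquad
\int_{\min(1,T)}^T\|R\|^2dt\le\nu^{\frac1{10}}.\label{A2}
\end{gather}
The absolute constant $N_0$ will be fixed in Section \ref{sec-proof}. We use three kinds of constants, none of which depends on $T$ or $\ep$.
\begin{itemize}
\item The constants $C,c>0$ and those implicit in $\lesssim$ and $O(\cdot)$ depend only on $(M,\mu,P)$.
\item $F_1\preceq F_2$ means $F_1\le\nu^{j}F_2$ with an absolute exponent $j$, \emph{independent of $N_0$}.
\item $K$ denotes a power of $\nu$ whose exponent depends only on $N_0$.
\end{itemize}
We take $\nu\ge\nu_0(M,\mu,P,N_0)$ and $\ep\le\nu^{-N_1}$. Here $N_1=N_1(N_0)$ is so large that
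\begin{equation}\label{small}
\ep K\le\nu^{-1}
\end{equation}
for each of the finitely many $K$ that occur.

The symbol $\cO^k$ stands for any function $f$ with $\|f(t)\|_{H^k}\le K\cD(t)$ on $[0,T]$. Thus $\nabla u$, $\nabla^2u$, $\nabla\beta$, $m_z$, $G$, $g$, $R$ and $r$ belong to $\cO^2$. This class is stable under multiplication by functions whose $H^2$ norm is at most $K$.

By the chain rule, the $H^k$ norms $(k\le3)$ of a function and of its gradient are comparable in the two coordinate systems whenever $\ep\|a\|_{H^3}\le1$ or $\ep\|b\|_{H^3_x}\le1$. In particular, $\cE(0)\lesssim1$.

\subsection{Basic propositions}
The first proposition is the standard local theory for symmetric hyperbolic--parabolic systems \cite{Kawashima}.

\begin{proposition}\label{local}
Let $k\ge3$ be an integer, $(\rho_0-1,u_0,b_0)\in H^k$, $\inf\rho_0>0$ and $\dv b_0=0$. Then \eqref{mhd} has a unique maximal solution with $(\rho-1,u,b)\in C([0,T^*);H^k)$ and $u\in L^2_{\rm loc}([0,T^*);H^{k+1})$. If $T^*<\infty$, then $\|(\rho-1,u,b)\|_{H^3}+\|1/\rho\|_{L^\infty}$ is unbounded on $[0,T^*)$.
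\end{proposition}

\begin{proposition}
For functions on $\mathbb R^2$ and $n\ge2$,
\begin{gather}
\|f\|_{L^4}^2\lesssim\|f\|\|\nabla f\|,\qquad \|\nabla f\|_{L^4}^2\lesssim\|f\|_{L^\infty}\|\nabla^2f\|,\label{GN}\\
\|f\phi\|^2\lesssim\|f\|\|f_y\|\|\phi\|\|\phi_z\|,\qquad \|f\|_{L^\infty}^2\lesssim\|f\|_{H^1}\|f_z\|_{H^1},\label{aniso}\\
\|f\|_{L^\infty}\lesssim\sqrt{\log n}\,\|\nabla f\|+n^{-\frac12}\big(\|f\|+\|\nabla f\|_{L^4}\big).\label{BG}
\end{gather}
\end{proposition}

Here \eqref{GN} are Gagliardo--Nirenberg inequalities, and \eqref{aniso} follows from the one-dimensional bound $\|f\|_{L^\infty}^2\le2\|f\|_{L^2}\|f'\|_{L^2}$. Inequality \eqref{BG} is of Brezis--Gallouet type \cite{BG}. To prove it, split $f$ at the frequencies $1/n$ and $n$, apply the Cauchy--Schwarz inequality in Fourier space to the first two pieces, and apply Bernstein's inequality to the third. Taking $n=(\nu K)^2$, we obtain for any $\theta\ge0$
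\begin{equation}\label{log}
\|f\|+\|\nabla f\|_{L^4}\le K\theta\quad\Longrightarrow\quad
\|f\|_{L^\infty}\lesssim(\log\nu)\|\nabla f\|+\nu^{-1}\theta.
\end{equation}

We now derive the equations in flux coordinates. Regard $\Phi$ as a function of $(a,m)$ and set
\[
A=\frac{\p\Phi}{\p a}=\nabla_a^2\frac{|a|^2}{2J}+\ep^2\frac{\rho P'(\rho)}J\,e_1\otimes e_1,\qquad \cA f=\dv(A\nabla f).
\]
The matrix $A$ is symmetric and is a smooth function of $(\ep a,m,\ep)$. The difference $A-I$ is the sum of a constant of size $O(\ep^2)$ and a function of $H^3$ norm at most $\ep K$. We shall often use
\begin{equation}\label{rules}
D\nabla f=\nabla Df-f_z\nabla v,\qquad \frac d{dt}\int f=\int(Df+v_zf).
\end{equation}

\begin{proposition}\label{system}
We have
\begin{align}
Dm&=-mv_z,\qquad \ep Da=\nabla w-\ep\beta\nabla v,\label{eqm}\\
mDw&=\ep^{-1}G+(\cL u)_1+\ep\cO^2,\label{eqw}\\
mDv&=R+\lambda w_{yz}-\beta G+\ep\cO^2,\label{eqv}\\
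DG&=\ep^{-1}\cA w+h,\label{eqG}\\
mDr&=LDv+\p_z\big(mP'(m)v_z-|\nabla_\nu v|^2\big),\label{eqr}
\end{align}
where
\begin{equation}\label{eqh}
\begin{split}
h&=-\dv(\beta A\nabla v)-\nabla v\cdot\Phi_z+\ep\p_y\big(\rho P'(\rho)v_z\big)\\
&=-\dv(\beta\nabla v)-\nabla v\cdot\nabla\beta+\ep\cO^2.
\end{split}
\end{equation}
Furthermore, $|DA|\lesssim|\nabla u|$, $|\nabla DA|\lesssim|\nabla^2u|+|\nabla u|$, and
\begin{equation}\label{elliptic}
\curl a=0,\qquad \|\dv a-G\|_{H^2}\le1,\qquad \nabla\beta=\nabla\Delta^{-1}G_z+\ep\cO^2.
\end{equation}
\end{proposition}

\begin{proof}
The change of variables gives
\begin{gather*}
\p_1=J^{-1}\p_y,\qquad \p_2=\p_z-\ep\beta J^{-1}\p_y,\qquad \p_t+u\cdot\nabla_x=D,\\
B=(\ep J)^{-1}(\ep\beta,1),\qquad B\cdot\nabla_x=(\ep J)^{-1}\p_z.
\end{gather*}
The gradient of $DX=w$ is the equation for $a$. Its first component shows that $\dv_xu=v_z+DJ/J$, which gives the equation for $m$. The bounds on $DA$ follow from \eqref{eqm}, since $\ep(|a|+|\nabla a|+|\nabla m|)\le1$.

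The Lorentz force $F$ is orthogonal to $B$, so $F_2=-\ep\beta F_1$. Also
\[
\ep JF_1=\p_z\frac\beta J-\p_y\frac{1+\ep^2\beta^2}{2\ep J^2}=G+\ep\p_yP(\rho).
\]
Therefore
\[
J\big(F-\nabla_xP(\rho)\big)=\big(\ep^{-1}G,\ -\beta G-J\p_zP(\rho)\big).
\]
Since $\alpha_z=\beta_y$, we have $J\p_zP(\rho)=P'(\rho)(m_z-\ep\rho\beta_y)=p_z+\ep\cO^2$. Moreover $J(\mu\Delta_xu+\lambda\nabla_x\dv_xu)=\cL u+\ep\cO^2$. This proves \eqref{eqw} and \eqref{eqv}.

Next, $DG=\dv D\Phi-\nabla v\cdot\Phi_z$, where
\[
D\Phi=A\,Da+\ep\rho P'(\rho)v_ze_1,\qquad
\Phi_z=A\nabla\beta-\ep J^{-1}P'(\rho)m_ze_1=\nabla\beta+\ep\cO^2.
\]
This gives \eqref{eqG} and \eqref{eqh}. Taking the divergence of the formula for $\Phi_z$ gives the last claim in \eqref{elliptic}. The second claim follows from $\|\Phi-a\|_{H^3}\le\ep K$.

Finally, \eqref{rules} gives
\begin{equation}\label{Dpz}
DLv=LDv-v_zLv-\p_z|\nabla_\nu v|^2,\qquad Dp_z=-(mP'(m)v_z)_z-v_zp_z.
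\end{equation}
Since $mDr=DR+v_zR$, we obtain \eqref{eqr}.
\end{proof}

By \eqref{rules} and \eqref{eqm}, we also have $\frac d{dt}\int mf=\int mDf$.

\section{Estimates for the terms involving fast oscillations}

For two functions of time, we write $F_1\approx F_2$ if
\[
\Big|\int_{t_1}^{t_2}(F_1-F_2)\,dt\Big|\le\ep K\qquad\text{for all }0\le t_1\le t_2\le T.
\]
Thus $\ep\la f,\phi\ra\approx0$ whenever $f,\phi\in\cO^0$. If $f\in\cO^0$ and $\|f\|+\|\phi\|\le K$ on $[0,T]$, then
\begin{equation}\label{ibp}
\la\ep Df,\phi\ra\approx-\la f,\ep D\phi\ra.
\end{equation}
Indeed, the difference of the two sides is $\ep\frac d{dt}\la f,\phi\ra-\ep\int v_zf\phi$, and $|\int v_zf\phi|\le K\cD^2$.

\begin{lemma}\label{averaging}
Let $\p^2$ be any second-order spatial derivative. Then
\begin{gather}
\la m^{-1}\Delta w,\p^2w\ra\approx-\la g,\p^2g\ra,\qquad \la m^{-1}\Delta w,\p^2v\ra\approx0,\label{av1}\\
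\int mg^2\approx\|\nabla w\|^2,\qquad \|\Delta g\|^2\approx\la\nabla(m^{-1}\Delta w),\nabla\Delta w\ra,\label{av2}\\
\la w_y,v_z\ra\approx0,\qquad \la r,w_{yz}\ra\approx0,\qquad \la r,L(m^{-1}w_{yz})\ra\approx0.\label{av3}
\end{gather}
\end{lemma}

\begin{proof}
Proposition \ref{system} gives
\[
\ep Dw=g+\ep\cO^2,\qquad \ep Dg=m^{-1}\Delta w+\ep\cO^2,\qquad Dv\in\cO^2,\qquad Dr\in\cO^0.
\]
Also $[D,\p^2]f\in\cO^0$ whenever $\nabla f\in\cO^1$. For $f=w$ or $f=v$, \eqref{ibp} therefore yields
\[
\la m^{-1}\Delta w,\p^2f\ra\approx\la\ep Dg,\p^2f\ra\approx-\la g,\p^2(\ep Df)\ra,
\]
which is \eqref{av1}. In the same way,
\[
\|\Delta g\|^2\approx\la\Delta g,\ep D\Delta w\ra\approx-\la\ep D\Delta g,\Delta w\ra\approx-\la\Delta(m^{-1}\Delta w),\Delta w\ra
\]
and
\[
\int mg^2\approx\la G,\ep Dw\ra\approx-\la\ep DG,w\ra=\int A\nabla w\cdot\nabla w-\ep\la h,w\ra.
\]
In the first formula of \eqref{eqh}, two terms are divergences and the third is a product of two functions in $\cO^2$. Hence $|\la h,w\ra|\le K\cD^2$, and \eqref{av2} follows.

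For \eqref{av3} we use $w_z=\ep D\beta+\ep\beta v_z$. First,
\[
\la w_y,v_z\ra=\la v_y,w_z\ra\approx-\ep\la Dv_y,\beta\ra=\ep\la Dv,\beta_y\ra+\ep\la v_yv_z,\beta\ra\approx0.
\]
Next, $w_{yz}=\ep D\beta_y+\ep\cO^2$. Thus $m^{-1}w_{yz}=\ep D(m^{-1}\beta_y)+\ep\cO^2$ and
\[
L(m^{-1}w_{yz})=\ep DL(m^{-1}\beta_y)+\ep\cO^0.
\]
The functions $r$, $\beta_y$ and $L(m^{-1}\beta_y)$ belong to $\cO^0$ and have $L^2$ norm at most $K$. The last two claims now follow from \eqref{ibp} and $Dr\in\cO^0$.
\end{proof}

\begin{lemma}\label{basic}
We have
\[
\sup_{[0,T]}\|(m-1,u,a)\|^2+\int_0^T\big(\|\nabla u\|^2+\|\nabla_\nu v\|^2+\|g\|^2\big)dt\lesssim1.
\]
\end{lemma}

\begin{proof}
Let $H(\rho)=\rho\int_1^\rho\sigma^{-2}(P(\sigma)-P(1))\,d\sigma$. Under \eqref{A1}, $H(\rho)$ is comparable to $(\rho-1)^2$. The energy identity for \eqref{mhd} reads
\[
\frac d{dt}\int\Big(\frac12\rho|u|^2+\frac12|b|^2+H(\rho)\Big)dx+\int\big(\mu|\nabla_xu|^2+\lambda(\dv_xu)^2\big)dx=0.
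\]
Since $\dv_xu=w_y+v_z+\ep\cO^0$, it remains to apply the first relations in \eqref{av2} and \eqref{av3}.
\end{proof}

\section{Upper and lower bounds for the density}\label{sec-density}

\emph{In this section only}, derivatives and norms refer to the variables
\[
\tau=t/\nu,\qquad Y=y/\delta,\qquad z,\qquad\text{where }\delta=(\mu/\nu)^{1/2}.
\]
We put $V=\nu v$, $q=\log m$ and $D=\p_\tau+V\p_z$. Then \eqref{eqm} and \eqref{defR} become
\begin{equation}\label{stokes}
Dq=-V_z,\qquad \Delta V=p_z+R,\qquad p_z=mP'(m)q_z.
\end{equation}
Let $\eta=\nu^{-1/5}$ and $\tau_0=\min(1,T)/\nu$. The rescaling multiplies spatial $L^2$ norms by $\delta^{-1/2}$, so \eqref{A2} and $\cE(0)\lesssim1$ give
\begin{gather}
\int_0^{\tau_0}\|R\|\,d\tau+\Big(\int_{\tau_0}^{T/\nu}\|R\|^2d\tau\Big)^{\frac12}\lesssim\eta,\label{Rsmall}\\
\|m_Y(0)\|\lesssim\nu^{-\frac14},\qquad \|m_z(0)\|\lesssim\nu^{\frac14}.\label{initial}
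\end{gather}
Sobolev norms in the two sets of variables differ at most by fixed powers of $\nu$. For $k=1,2,3$ we set
\[
Q_k=\|\nabla^kq\|,\qquad d_k=\|\nabla^{k-1}q_z\|+\|\nabla^{k+1}V\|,\qquad \kappa_k=\big\|[\nabla^{k-1},mP'(m)]q_z\big\|.
\]

\begin{lemma}
For $k=1,2,3$,
\begin{equation}\label{qk}
\frac d{d\tau}\int m|\nabla^kq|^2+c\,d_k^2\lesssim\|\nabla^{k-1}R\|^2+\kappa_k^2+I_k,
\end{equation}
where
\[
I_k=\int|\nabla q||\nabla^kV||\nabla^{k-1}q_z|+\sum_{j=1}^k\int|\nabla^kq||\nabla^jV||\nabla^{k-j}q_z|.
\]
\end{lemma}

\begin{proof}
Multiply $D\nabla^kq=-\nabla^kV_z-[\nabla^k,V]q_z$ by $m\nabla^kq$ and integrate. The commutator gives the sum in $I_k$. With $f=\nabla^{k-1}q$ and $\phi=\nabla^{k-1}V$, two integrations by parts give
\[
\int m\nabla f\cdot\nabla\phi_z=\int mf_z\Delta\phi+\int(f_z\nabla m-m_z\nabla f)\cdot\nabla\phi.
\]
The last integral is $O(I_k)$. By \eqref{stokes}, $\Delta\phi$ differs from $mP'(m)f_z$ by a function of norm at most $\kappa_k+\|\nabla^{k-1}R\|$. Since $\|\nabla^{k+1}V\|=\|\Delta\phi\|$, Young's inequality proves \eqref{qk}.
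\end{proof}

The next lemma is the main step of the proof. Let $\tau_1=\min(T/\nu,\log^2\nu)$.

\begin{lemma}\label{density}
On $[0,T/\nu]$ we have
\begin{gather}
\inf q(0)-\nu^{-\frac16}\le q\le\sup q(0)+\nu^{-\frac16},\qquad \|q(\tau)\|_{L^\infty}\le Ce^{-c\tau}+\nu^{-\frac16},\label{qbound}\\
\int_0^{\tau_1}\big(\|\nabla V\|_{L^\infty}+\|q\|_{L^\infty}\big)d\tau+\int_{\tau_1}^{T/\nu}\big(\|\nabla V\|_{L^\infty}^2+d_1^2\big)d\tau\lesssim1,\label{Lip}\\
\sup Q_1^2+\int_0^{T/\nu}\|q_z\|^2d\tau\lesssim\nu^{\frac12}.\label{qz}
\end{gather}
In addition, $Q_1\le1$ for $\tau>\tau_1$.
\end{lemma}

\begin{proof}
\textbf{Part 1: A div--curl identity.}
Define $s$ by
\[
Ds=V_Y+sV_z,\qquad s(0)=0.
\]
This is the slope of the material curves that start as the lines $z=\text{const}$. Put $\p^*f=f_Y+(sf)_z$ and $\ell=\p^*m$. We have $D(sm)=mV_Y$. Adding the $z$-derivative of this equation to the $Y$-derivative of $m_\tau+(mV)_z=0$ gives $\ell_\tau+(V\ell)_z=0$. Hence $\int\ell^2/m$ is conserved, and by \eqref{initial}
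\begin{equation}\label{ell}
\|\ell(\tau)\|\lesssim\nu^{-\frac14}.
\end{equation}

Now set
\[
\varphi=\frac p{1+s^2},\qquad E=(E_1,E_2)=\nabla V-\varphi\,(-s,1).
\]
Then
\begin{equation}\label{sq}
Ds=E_1+sE_2,\qquad Dq=-\varphi-E_2.
\end{equation}
Using \eqref{stokes} and $p-\varphi=s^2\varphi$, we find
\begin{equation}\label{divcurl}
\dv E=R+\p^*(s\varphi),\qquad \curl E:=\p_YE_2-\p_zE_1=-\p^*\varphi.
\end{equation}
For any smooth function $F(m,s)$,
\[
\p^*F=F_m(\ell-ms_z)+F_s(s_Y+ss_z)+Fs_z,
\]
so $\nabla m$ enters \eqref{divcurl} only through $\ell$. Let $\omega=\|q\|_{L^\infty}+\|s\|_{L^\infty}$. As long as $|s|\le1$, it follows that
\begin{equation}\label{pstar}
|\p^*\varphi+P'(1)s_z|+|\p^*(s\varphi)|\lesssim|\ell|+\omega|\nabla s|.
\end{equation}
Since $\|\nabla E\|^2=\|\dv E\|^2+\|\curl E\|^2$, we obtain
\begin{equation}\label{gradE}
\|\nabla E\|\lesssim\|\nabla s\|+\|\ell\|+\|R\|.
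\end{equation}

\textbf{Part 2: The interval $[0,\tau_1]$.}
Let $[0,\tau']\subset[0,\tau_1]$ be the largest interval on which
\begin{equation}\label{inner}
\int_0^{\tau'}\|E\|_{L^\infty}d\tau\le\nu^{-\frac16}.
\end{equation}
On this interval $\|s\|_{L^\infty}\lesssim\nu^{-1/6}$ by \eqref{sq}, and $\varphi$ is the product of $q$ and a function bounded below by $c>0$. Integrating the equation for $q$ along characteristics gives \eqref{qbound}; here we use $\inf q(0)\le0\le\sup q(0)$. Since $|\nabla V|\lesssim|q|+|E|$, we also get
\begin{equation}\label{omega}
\int_0^{\tau'}\big(\omega+\|\nabla V\|_{L^\infty}\big)d\tau\lesssim1.
\end{equation}

We next estimate $\nabla s$. By \eqref{divcurl} and \eqref{pstar},
\[
\begin{split}
\la\nabla s,\nabla E_1\ra&=\la s_Y,\dv E\ra-\la s_z,\curl E\ra\\
&\le-P'(1)\|s_z\|^2+C\|\nabla s\|\big(\|R\|+\|\ell\|+\omega\|\nabla s\|\big).
\end{split}
\]
The only quadratic term without an integrable coefficient thus has a good sign. From \eqref{sq} and \eqref{gradE} we deduce
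\[
\frac d{d\tau}\|\nabla s\|^2\lesssim\big(\|R\|+\|\ell\|\big)\|\nabla s\|+\big(\omega+\|E\|_{L^\infty}\big)\|\nabla s\|^2.
\]
Gronwall's inequality, \eqref{Rsmall}, \eqref{ell} and $\tau'\le\log^2\nu$ give
\begin{equation}\label{ssmall}
\sup_{[0,\tau']}\|\nabla s\|\lesssim\eta\log\nu,\qquad \int_0^{\tau'}\|\nabla E\|\,d\tau\lesssim\eta\log^3\nu.
\end{equation}

The equation $D\nabla s=\nabla V_Y+s\nabla V_z+V_z\nabla s-s_z\nabla V$, together with \eqref{omega} and \eqref{A1}, gives $\|\nabla s\|_{L^4}\le K$. Hence $\|E\|+\|\nabla E\|_{L^4}\le K$. By \eqref{log} and \eqref{ssmall},
\[
\int_0^{\tau'}\|E\|_{L^\infty}d\tau\le C\eta\log^4\nu\le\tfrac12\nu^{-\frac16}.
\]
This improves \eqref{inner}, so $\tau'=\tau_1$.

For $m_z$ we argue as in the one-dimensional theory of Kanel' \cite{Kanel}. Since $V_z=\varphi+E_2$, the function $\zeta=m_z/m^2$ satisfies
\[
D\zeta=-\frac{V_{zz}}m=-\frac{mP'(m)}{1+s^2}\,\zeta+O(|\nabla s|+|\nabla E|).
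\]
Multiplying by $m\zeta$ and using \eqref{initial} and \eqref{ssmall} bounds $\|m_z\|$. Since $m_Y=\ell-(sm)_z$, we arrive at
\begin{equation}\label{Q1}
Q_1(\tau)\lesssim\nu^{\frac14}e^{-c\tau}+\eta\log^3\nu,\qquad 0\le\tau\le\tau_1.
\end{equation}
This proves all the claims on $[0,\tau_1]$.

\textbf{Part 3: The interval $[\tau_1,T/\nu]$.}
Suppose that $T/\nu>\tau_1=\log^2\nu$. Then $Q_1(\tau_1)\lesssim\eta\log^3\nu$ by \eqref{Q1}. Let $\theta=\cD/\cE$, so that $\int\theta^2d\tau\le1$. By \eqref{log},
\begin{equation}\label{Vlog}
\|\nabla V\|_{L^\infty}\lesssim(\log\nu)\,d_1+\nu^{-1}\theta.
\end{equation}
In \eqref{qk} with $k=1$ we have $\kappa_1=0$ and $I_1\lesssim\|\nabla V\|_{L^\infty}Q_1d_1$. As long as $Q_1\le\nu^{-1/6}$, this term is absorbed up to $C\nu^{-2}\theta^2$. By \eqref{Rsmall},
\[
Q_1(\tau)^2+\int_{\tau_1}^\tau d_1^2\lesssim\eta^2\log^6\nu.
\]
By continuity, this bound holds up to $T/\nu$. Then \eqref{log} gives $\|q\|_{L^\infty}\le C\eta\log^4\nu\le\nu^{-1/6}$, and \eqref{Vlog} completes the proof of \eqref{Lip}.
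\end{proof}

\begin{lemma}\label{higher}
We have
\begin{equation}\label{m2}
\|m-1\|_{L^\infty H^2}+\|m_z\|_{L^2H^1}\preceq1+\|\nabla R\|_{L^2L^2}.
\end{equation}
If $\|\nabla R\|_{L^2L^2}\preceq1$, then also
\begin{equation}\label{m3}
\|m-1\|_{L^\infty H^3}+\|m_z\|_{L^2H^2}\preceq\cE^{\frac34}+\|\nabla^2R\|_{L^2L^2}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{basic} and \ref{density} and \eqref{A2}, we have $\|q\|_{L^\infty H^1}+\|d_1\|_{L^2}\preceq1$.

$\bullet$ \textbf{Second derivatives.} H\"older's inequality gives $\kappa_2\lesssim\|\nabla q\|_{L^4}\|q_z\|_{L^4}$ and
\[
I_2\lesssim\|\nabla V\|_{L^\infty}Q_2\|\nabla q_z\|+\|\nabla^2V\|_{L^4}\big(\|\nabla q\|_{L^4}\|\nabla q_z\|+Q_2\|q_z\|_{L^4}\big).
\]
For $\tau\le\tau_1$ we use $\|\nabla q_z\|\le Q_2$ and the second inequality in \eqref{GN}:
\[
\kappa_2^2+I_2\lesssim\big(\|\nabla V\|_{L^\infty}+\|q\|_{L^\infty}^2\big)Q_2^2+\|q\|_{L^\infty}Q_2d_2.
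\]
For $\tau>\tau_1$ we use $Q_1\le1$ and the first inequality in \eqref{GN}:
\[
\kappa_2^2+I_2\lesssim\big(\|\nabla V\|_{L^\infty}+d_1\big)Q_2d_2+(d_1Q_2)^{\frac12}d_2^{\frac32}.
\]
In both cases, Young's inequality leaves a coefficient of $Q_2^2$ whose integral is $O(1)$ by \eqref{Lip}. Hence
\[
\sup Q_2+\|d_2\|_{L^2}\lesssim Q_2(0)+\|\nabla R\|_{L^2L^2}.
\]
The same estimates bound the $L^2L^2$ norm of $|\nabla q||q_z|$ by this right-hand side. Since $m=e^q$, \eqref{m2} follows.

$\bullet$ \textbf{Third derivatives.} Now $\|q\|_{L^\infty H^2}+\|d_1+d_2\|_{L^2}\preceq1$, while $\sup Q_3+\|d_3\|_{L^2}\preceq\cE$. By interpolation, $\|\nabla q\|_{L^\infty H^{3/2}}\preceq\cE^{1/2}$. Thus
\[
\kappa_3\lesssim\big(\|\nabla q\|_{L^\infty}+\|\nabla^2q\|_{L^4}+\|\nabla q\|_{L^8}^2\big)(d_1+d_2),\qquad \int\kappa_3^2\,d\tau\preceq\cE.
\]
The term $j=1$ of $I_3$ is at most $\|\nabla V\|_{L^\infty}Q_3\min(Q_3,d_3)$. It is handled by \eqref{Lip} and Gronwall's inequality, as above. By \eqref{GN}, the other terms are bounded by a constant times
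\[
\|\nabla q\|_{L^\infty}d_2d_3+Q_3(d_1d_2)^{\frac12}(d_2d_3)^{\frac12}.
\]
The time integral of this expression is $\preceq\cE^{3/2}$. Now \eqref{qk} gives \eqref{m3}.
\end{proof}

\section{Lower-order dissipation estimates}

We return to the variables $(t,y,z)$. Let $\chi(t)=\|v_z\|_{L^\infty}$ for $t\le\nu\tau_1$ and $\chi(t)=\nu\|v_z\|_{L^\infty}^2$ for $t>\nu\tau_1$. By \eqref{Lip}, \eqref{qz} and Young's inequality,
\begin{equation}\label{back}
\int_0^T\chi\,dt\lesssim1,\qquad \int_0^T\|m_z\|^2dt\lesssim\nu,\qquad
\int|v_z||\nabla_\nu v|^2\le\chi\|\nabla_\nu v\|^2+\|\nabla v\|^2.
\end{equation}
The next lemma improves \eqref{A2}.

\begin{lemma}\label{H1}
We have
\begin{gather}
\sup_{[0,T]}\|(\nabla w,\nabla a,g)\|^2+\int_0^T\|(\nabla^2w,\nabla g)\|^2dt\lesssim1,\label{wave1}\\
\sup_{[0,T]}\|\nabla_\nu v\|^2+\int_0^T\|R\|^2dt\lesssim\nu,\qquad \int_{\min(1,T)}^T\|R\|^2dt\lesssim1.\label{R1}
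\end{gather}
\end{lemma}

\begin{proof}
Let $\mathcal B=\int_0^T\|\beta G\|^2dt$.

\textbf{Part 1: Motion along the field.}
Following Hoff \cite{Hoff}, we pair the force with the material derivative. By \eqref{rules} and $Dp=-mP'(m)v_z$,
\[
-\la R,Dv\ra=\frac d{dt}\Big(\frac12\|\nabla_\nu v\|^2-\la p,v_z\ra\Big)+\frac12\int v_z|\nabla_\nu v|^2-\int mP'(m)v_z^2.
\]
On the other hand, \eqref{eqv} and \eqref{av3} give
\[
\la R,Dv\ra\approx\int mr^2-\la r,\beta G\ra.
\]
By Lemma \ref{basic}, $|\la p,v_z\ra|\le\frac14\|\nabla_\nu v\|^2+C$. Using \eqref{back} and Gronwall's inequality, we find for every $t_1\in[0,T]$ that
\begin{equation}\label{v1}
\sup_{[t_1,T]}\|\nabla_\nu v\|^2+\int_{t_1}^T\|R\|^2dt\lesssim\|\nabla_\nu v(t_1)\|^2+1+\mathcal B.
\end{equation}
Take $t_1=0$. Since $\nu\|\nabla v_z\|^2\lesssim\|Lv\|^2\lesssim\|R\|^2+\|m_z\|^2$, we obtain
\begin{equation}\label{vzz}
\int_0^T\|\nabla v_z\|^2dt\lesssim1+\mathcal B/\nu.
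\end{equation}

\textbf{Part 2: The waves.}
Let $\mathcal X=\int(A\nabla w\cdot\nabla w+G^2/m)$. When we differentiate $\mathcal X$ using \eqref{eqw} and \eqref{eqG}, the terms $\pm\ep^{-1}\la\cA w,g\ra$ cancel. With \eqref{eqh} and $|DA|\lesssim|\nabla u|$, this leaves
\begin{gather*}
\frac12\mathcal X'+\la m^{-1}\Delta w,(\cL u)_1\ra\approx\la\nabla g,\beta\nabla v\ra+\mathcal N,\\
|\mathcal N|\lesssim\int|\nabla u|\big(|\nabla w|^2+g^2+|\nabla\beta|^2\big).
\end{gather*}
Since $(\cL u)_1=\mu\Delta w+\lambda w_{yy}+\lambda v_{yz}$, \eqref{av1} gives
\[
\la m^{-1}\Delta w,(\cL u)_1\ra\approx\frac\mu2\int\frac{(\Delta w)^2}m+\frac\mu2\|\nabla g\|^2+\lambda\|g_y\|^2.
\]
By \eqref{elliptic}, $\|\nabla\beta\|_{L^4}\lesssim\|g\|_{L^4}+\ep K\cD$ and $\|\nabla a\|^2\lesssim1+\mathcal X$. Thus \eqref{GN} and \eqref{aniso} yield
\begin{align*}
|\mathcal N|&\lesssim\|\nabla u\|\,\mathcal X^{\frac12}\|(\nabla^2w,\nabla g)\|+\ep K\cD^2,\\
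\|\beta\nabla v\|^2&\lesssim\|\beta\|\|\beta_y\|\|\nabla v\|\|\nabla v_z\|\lesssim(1+\mathcal X)\|\nabla v\|^2+\|\nabla v_z\|^2.
\end{align*}
Gronwall's inequality in integral form, Lemma \ref{basic} and \eqref{vzz} now give
\begin{equation}\label{Xbound}
\sup_{[0,T]}\mathcal X+\int_0^T\|(\nabla^2w,\nabla g)\|^2dt\lesssim1+\mathcal B/\nu.
\end{equation}

\textbf{Part 3: Conclusion.}
By \eqref{GN}, Lemma \ref{basic} and \eqref{Xbound},
\[
\mathcal B\lesssim\sup_{[0,T]}\big(\|\beta\|\|\nabla\beta\|\big)\int_0^T\|g\|\|\nabla g\|\,dt\lesssim1+\mathcal B/\nu.
\]
For large $\nu$ this means $\mathcal B\lesssim1$, which proves \eqref{wave1} and the first bound in \eqref{R1}. If $T>1$, Lemma \ref{basic} provides $t_1\in[0,1]$ with $\|\nabla_\nu v(t_1)\|\lesssim1$. Then \eqref{v1} gives the second bound.
\end{proof}

\begin{lemma}\label{H2}
We have $\|\nabla R\|_{L^2L^2}\preceq1$ and
\begin{equation}\label{low}
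\begin{split}
&\|(m-1,v)\|_{L^\infty H^2}+\|(w,a)\|_{L^\infty H^1}+\|\beta\|_{L^\infty L^\infty}\\
&\qquad+\|\nabla v\|_{L^2H^2}+\|(\nabla w,g,m_z)\|_{L^2H^1}\preceq1.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{log} and \eqref{wave1}, $\|\beta\|_{L^\infty}\lesssim\log\nu$. Hence
\[
\|\nabla(\beta g)\|\lesssim\|g\|_{L^4}^2+(\log\nu)\|\nabla g\|+\ep K\cD,\qquad \|\nabla(\beta g)\|_{L^2L^2}\preceq1.
\]
Multiply \eqref{eqr} by $r$, and insert $Dv=r+\lambda m^{-1}w_{yz}-\beta g+\ep\cO^2$. The last relation in \eqref{av3} removes the term with $w$, and we get
\[
\frac12\frac d{dt}\int mr^2+\|\nabla_\nu r\|^2\approx\la\nabla_\nu r,\nabla_\nu(\beta g)\ra-\la r_z,mP'(m)v_z-|\nabla_\nu v|^2\ra.
\]
By \eqref{R1} and \eqref{back},
\[
\int_0^T\|\nabla v\|_{L^4}^4dt\lesssim\sup_{[0,T]}\|\nabla v\|^2\int_0^T\|Lv\|^2dt\preceq1.
\]
Therefore $\|r\|_{L^\infty L^2}+\|r\|_{L^2H^1}\preceq1$.

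Next, $\|\nabla R\|\lesssim\|\nabla r\|+\|r\|_{L^4}\|\nabla m\|_{L^4}$. By \eqref{GN} and \eqref{qz},
\[
\|\nabla R\|_{L^2L^2}\preceq1+\|m-1\|_{L^\infty H^2}^{1/2}.
\]
Together with \eqref{m2}, this proves the bounds on $\nabla R$ and $m$. The bounds on $v$ follow from $Lv=R+p_z$. The remaining ones are contained in Lemmas \ref{basic} and \ref{H1}.
\end{proof}

\section{Highest-order dissipation estimates}

\begin{lemma}\label{top}
We have $\cE\preceq\cE^{7/8}$.
\end{lemma}

\begin{proof}
By \eqref{low}, multiplication by a smooth function of $m$ has norm $\preceq1$ on $H^k$ for $0\le k\le2$. By \eqref{small}, a term $\ep\cO^k$ has norm at most $1$ in $L^2H^k$. We use these facts without further comment.

\textbf{Part 1: Interpolation.}
Interpolating between \eqref{low} and \eqref{energy} gives
\begin{equation}\label{int1}
\begin{split}
\|(u,a)\|_{L^\infty H^2}+\|\nabla u\|_{L^2H^2}&\preceq\cE^{\frac12},\\
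\|\nabla u\|_{L^\infty H^{3/2}}+\|\nabla^2u\|_{L^2H^{3/2}}&\preceq\cE^{\frac34}.
\end{split}
\end{equation}
The second relation in \eqref{av2} shows that $\|\Delta g\|_{L^2L^2}\preceq1+\|\nabla^2w\|_{L^2H^1}$. With \eqref{low} and \eqref{elliptic}, we obtain
\begin{equation}\label{int2}
\|g\|_{L^2H^2}\preceq\cE^{\frac12},\qquad \|g\|_{L^2L^\infty}\preceq\cE^{\frac14},\qquad \|g\|_{L^\infty H^2}\preceq\cE.
\end{equation}

\textbf{Part 2: Removal of the pressure.}
Define
\[
v^\flat=(L-1)^{-1}p_z,\qquad \bar u=(w,v-v^\flat),\qquad \bar g=g+\ep\lambda m^{-1}v^\flat_{yz}.
\]
Since $\|v^\flat\|_{H^{k+2}}\lesssim\|p_z\|_{H^k}$, we have
\begin{equation}\label{flat}
\|v^\flat\|_{L^\infty H^3}+\|v^\flat\|_{L^2H^3}\preceq1,\qquad \|v^\flat\|_{L^2H^4}\preceq\|m_z\|_{L^2H^2}.
\end{equation}
Hence $\bar u$ and $\bar g$ satisfy the bounds on $u$ and $g$ in \eqref{low}, \eqref{int1} and \eqref{int2}.

We claim that $Dv^\flat_{yz}\in\cO^2$. Write $v^\flat_{yz}=Sp_z$ with $S=\p_y\p_z(L-1)^{-1}$. Then
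\[
Dv^\flat_{yz}=SDp_z+[v,S]p_{zz},
\]
and $Dp_z\in\cO^2$ by \eqref{Dpz}. The symbol of $S$ satisfies $|S(\xi)|+|\xi||\nabla S(\xi)|\le K$, so $|S(\xi)-S(\xi')||\xi'|\le K|\xi-\xi'|$. Plancherel's theorem and the algebra property of $H^2$ give
\[
\|[v,S]p_{zz}\|_{H^2}\le K\|\nabla v\|_{H^2}\|p_z\|_{H^2},
\]
which proves the claim.

Since $R=L(v-v^\flat)+v^\flat$, equations \eqref{eqw}--\eqref{eqG} become
\begin{equation}\label{fast}
D\bar u=\ep^{-1}\bar g\,e_1+m^{-1}\cL\bar u+\mathcal F,\qquad
D\bar g=\ep^{-1}m^{-1}\cA w+\mathcal H,
\end{equation}
where
\begin{align*}
\mathcal F&=(m^{-1}v^\flat-Dv^\flat-\beta g)e_2+\ep\cO^2,\\
\mathcal H&=gv_z-m^{-1}\big(\dv(\beta\nabla v)+\nabla v\cdot\nabla\beta\big)+\ep\cO^2.
\end{align*}

$\bullet$ \textbf{Estimate of $\mathcal F$.}
We have $Dv^\flat=(L-1)^{-1}\p_zp_t+vv^\flat_z$, with $p_t=-mP'(m)v_z-vp_z$. By \eqref{low}, $\|p_t\|_{L^2H^1}\preceq1$, so $\|Dv^\flat\|_{L^2H^2}\preceq1$. Also
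\[
\|\beta g\|_{H^2}\lesssim\|\beta\|_{L^\infty}\|g\|_{H^2}+\|\beta\|_{H^2}\|g\|_{L^\infty}.
\]
By \eqref{int1} and \eqref{int2},
\begin{equation}\label{F}
\|\mathcal F\|_{L^2H^2}\preceq\cE^{\frac34}.
\end{equation}

$\bullet$ \textbf{Estimate of $\mathcal H$.}
The product estimates give
\[
\|\mathcal H\|_{H^2}\preceq\|\beta\|_{L^\infty}\|\nabla v\|_{H^3}+\big(\|\beta\|_{H^3}+\|g\|_{H^2}\big)\|\nabla v\|_{H^2}+\ep K\cD.
\]
By \eqref{low} and \eqref{int2},
\begin{equation}\label{H}
\|\mathcal H\|_{L^2H^2}\preceq\cE.
\end{equation}

\textbf{Part 3: The energy estimate.}
With $\cA$ acting componentwise, set
\[
U=m^{-1}\cA\bar u,\qquad \gamma=\cA\bar g,\qquad
\mathcal Z=\int\Big(\sum_{i=1}^2A\nabla U_i\cdot\nabla U_i+\frac{\gamma^2}m\Big).
\]
Then
\begin{equation}\label{Ugamma}
\mathcal Z(0)\preceq1,\qquad \|U\|_{L^2H^1}+\|\gamma\|_{L^2L^2}\preceq\cE^{\frac12},\qquad \|\cA U\|_{L^2L^2}\preceq\cE.
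\end{equation}
The commutator
\[
\mathcal Cf=[D,\cA]f=\dv\big((DA)\nabla f-f_zA\nabla v\big)-\nabla v\cdot(A\nabla f)_z
\]
satisfies $|\mathcal Cf|\lesssim|\nabla u||\nabla^2f|+(|\nabla^2u|+|\nabla u|)|\nabla f|$. Since $H^{3/2}\subset L^\infty\cap W^{1,4}$,
\begin{equation}\label{comm}
\begin{split}
\|(\mathcal C\bar u,v_zU)\|_{L^2L^2}&\preceq\|\nabla(u,\bar u)\|_{L^\infty L^\infty}\|\nabla(u,\bar u)\|_{L^2H^1}\preceq\cE^{\frac34},\\
\|\mathcal C\bar g\|_{L^2L^2}&\preceq\|\nabla u\|_{L^\infty H^{3/2}}\|\bar g\|_{L^2H^2}\preceq\cE^{\frac54}.
\end{split}
\end{equation}
From \eqref{fast},
\begin{align*}
DU&=\ep^{-1}m^{-1}\gamma\,e_1+m^{-1}\cA(m^{-1}\cL\bar u)+m^{-1}(\cA\mathcal F+\mathcal C\bar u)+v_zU,\\
D\gamma&=\ep^{-1}\cA U_1+\cA\mathcal H+\mathcal C\bar g.
\end{align*}
Moreover,
\[
\frac12\mathcal Z'=-\la\cA U,DU\ra+\la m^{-1}\gamma,D\gamma\ra+O\Big(\int|\nabla u|\big(|\nabla U|^2+\gamma^2\big)\Big).
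\]
The two terms of order $\ep^{-1}$ cancel exactly. By \eqref{int1} and \eqref{F}--\eqref{comm}, for $t\le T$,
\begin{equation}\label{Z}
\frac12\mathcal Z(t)+\int_0^t\big\la\cA U,m^{-1}\cA(m^{-1}\cL\bar u)\big\ra\,dt'\preceq\cE^{\frac74}.
\end{equation}

To treat the viscous term, let $\Theta=m^{-3/2}\Delta\bar u$. By Leibniz's rule, each of the functions
\[
m^{-\frac12}\cA U-\Delta\Theta,\qquad m^{-\frac12}\cA(m^{-1}\cL\bar u)-\cL\Theta,\qquad m^{-\frac32}\Delta^2\bar u-\Delta\Theta
\]
is bounded pointwise, up to a term $\ep\cO^0$, by
\[
C\nu\Big(|\nabla m||\nabla^3\bar u|+\big(|\nabla^2m|+|\nabla m|^2\big)|\nabla^2\bar u|\Big).
\]
Their norms in $L^2L^2$ are therefore $\preceq1+\|\nabla^2\bar u\|_{L^2H^{3/2}}\preceq\cE^{3/4}$. Since
\[
\la\Delta\Theta,\cL\Theta\ra=\mu\|\Delta\Theta\|^2+\lambda\|\nabla\dv\Theta\|^2,
\]
\eqref{Z} implies
\begin{equation}\label{Zfinal}
\sup_{[0,T]}\mathcal Z+\|\nabla^4\bar u\|_{L^2L^2}^2\preceq\cE^{\frac74}.
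\end{equation}

\textbf{Part 4: Conclusion.}
At each time, $\|\Delta\bar u-mU\|_{H^1}+\|\Delta\bar g-\gamma\|\le\ep K$. Thus \eqref{Zfinal}, \eqref{int1}, \eqref{flat} and \eqref{elliptic} give
\[
\|(u,a)\|_{L^\infty H^3}+\|\nabla\bar u\|_{L^2H^3}\preceq\cE^{\frac78}.
\]
As $R=L\bar u_2+v^\flat$, we also have $\|R\|_{L^2H^2}\preceq\cE^{7/8}$. Lemma \ref{H2} allows us to apply \eqref{m3}, and so
\[
\|m-1\|_{L^\infty H^3}+\|m_z\|_{L^2H^2}\preceq\cE^{\frac78}.
\]
Then \eqref{flat} gives $\|\nabla u\|_{L^2H^3}\preceq\cE^{7/8}$. Finally, $\|(G,\nabla\beta)\|_{L^2H^2}\preceq\cE^{1/2}$ by \eqref{int2} and \eqref{elliptic}. This accounts for every term of $\cE$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec-proof}

Lemma \ref{top} states that $\cE\le\nu^{j_*}\cE^{7/8}$, where $j_*$ is an absolute constant that does not depend on $N_0$. We choose the parameters in the following order. First fix $N_0=8j_*+1$. This determines all the powers $K$, and hence $N_1$. Next let $N\ge2N_1$ be a large absolute constant. Finally take $\lambda_0\ge\nu_0(M,\mu,P,N_0)$ so large that $\nu\le\lambda^2$ for $\lambda\ge\lambda_0$. Then $\bar B\ge\lambda^N$ implies $\ep\le\nu^{-N_1}$.

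\smallskip
\textbf{Smooth data.}
Suppose that the data belong to $H^k$ for all $k$, and let $T^*$ be the lifespan given by Proposition \ref{local}. Conditions \eqref{A1} and \eqref{A2} hold strictly for small $T$, and all the quantities in them depend continuously on $T$. If they hold on $[0,T]$ with $T<T^*$, then they hold there strictly:
\begin{itemize}
\item the bounds on $m$ are improved by \eqref{qbound}, since $m(0)=\rho_0(1+O(\ep))$;
\item the bounds on $R$ are improved by \eqref{R1};
\item Lemma \ref{top} gives $\cE\le\nu^{N_0-1}$, and then $\ep\|b\|_{L^\infty}\le\ep K\le\nu^{-1}$.
\end{itemize}
Hence \eqref{A1} and \eqref{A2} hold for all $T<T^*$. The $H^3$ norm of the solution and $1/\rho$ are therefore bounded, and $T^*=\infty$.

Recall that $\rho=m/J$, $b=(\beta,-\alpha)/J$, $a_z=\nabla\beta$ and $\bar B^{-1}B\cdot\nabla_x=J^{-1}\p_z$. The left-hand side of \eqref{main1} is thus at most $K$, and $K\le\lambda^N$ by the choice of $N$. The estimates \eqref{main2} follow from \eqref{qbound} and $|J-1|\le\nu^{-1}$.

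\smallskip
\textbf{Data in $H^3$.}
Mollification preserves \eqref{data}. The corresponding solutions satisfy \eqref{main1} and \eqref{main2} uniformly, and for fixed $\lambda$ and $\bar B$ their time derivatives are bounded in $L^\infty(0,\infty;H^1)$. A subsequence converges locally to a global solution with the same bounds. An $L^2$ estimate for the difference of two such solutions shows that it is unique and that it agrees with the solution of Proposition \ref{local}. The latter is therefore global and continuous with values in $H^3$.

\smallskip
\textbf{Convergence to the equilibrium.}
Let $f=(\rho-1,u,b)$. By \eqref{main1}, $B\cdot\nabla_xf\in L^2(0,\infty;L^2)$, and by the equations its time derivative belongs to $L^\infty(0,\infty;L^2)$. Hence $\|B\cdot\nabla_xf(t)\|_{L^2}\to0$. In flux coordinates this says that $\|f_z(t)\|\to0$. Since $f$ is bounded in $H^3$, interpolation and the second inequality in \eqref{aniso} give $\|f(t)\|_{L^\infty}\to0$. One more interpolation gives $\|f(t)\|_{W^{1,\infty}}\to0$. \qed

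\end{document}
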